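\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title{Flag-transitive generalized quadrangles with even parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kantor (1991) conjectured that, up to duality, only two finite thick flag-transitive generalized quadrangles are not classical. This has been proved under extra assumptions on the group, such as local $2$-transitivity (Bamberg, Li and Swartz) or primitivity on both points and lines (Burness, Feng and Lu). We prove the conjecture, with at most finitely many exceptions, for all generalized quadrangles of order $(s,t)$ with $s$ and $t$ even. Nothing is assumed about the group beyond flag-transitivity, and nothing about the parameters beyond their parity.
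\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized quadrangle} is a point-line geometry whose incidence graph has diameter $4$ and girth $8$. It is \emph{thick} if every vertex of this graph has valency at least three. A finite thick generalized quadrangle has an \emph{order} $(s,t)$: each line has $s+1$ points, and each point lies on $t+1$ lines. The \emph{classical} examples are the buildings of the groups $\PSp(4,q)$, $\PSU(4,q)$ and $\PSU(5,q)$. These groups are transitive on \emph{flags}, that is, on incident point-line pairs, and this property is expected to come close to characterizing the classical examples.

\begin{conj}[Kantor \cite{Kantor91}]\label{conj}
Up to duality, a finite thick flag-transitive generalized quadrangle is classical, or is the quadrangle of order $(3,5)$, or is the Lunelli--Sce quadrangle of order $(15,17)$.
\end{conj}

The classification theorems obtained so far in this direction all ask more of the group. Fong and Seitz \cite{FS} assumed the Moufang condition, and Buekenhout and Van Maldeghem \cite{BVM} assumed distance-transitivity. Bamberg, Li and Swartz treated antiflag-transitive groups \cite{BLS1}, and then \emph{locally $2$-transitive} groups \cite{BLS2}, in which each vertex stabilizer is $2$-transitive on the neighbors of the vertex. Point-primitive groups of affine type were handled in \cite{BGPP}. Most recently Burness, Feng and Lu \cite{BFL}, starting from the reduction in \cite{BGMRS}, proved the conjecture for groups that are primitive on both points and lines.

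Flag-transitivity alone gives little hold on the group. The stabilizers need not be maximal subgroups, and the group may be solvable or even regular on flags. We show that all such possibilities can be handled when the number of flags is odd, which is to say when $s$ and $t$ are even.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $\calQ$ be a finite thick generalized quadrangle of order $(s,t)$, with $s$ and $t$ even and with more than $c$ flags, and let $G\le\Aut(\calQ)$ be flag-transitive. Then $G$ is an almost simple group of Lie type in characteristic $2$, and $\calQ$ is classical. That is, up to duality, $\calQ$ is ${\rm W}(3,q)$, ${\rm Q}^-(5,q)$ or ${\rm H}(4,q^2)$, with $q$ a power of $2$.
\end{thm}

\begin{cor}\label{cor}
Only finitely many finite thick generalized quadrangles admit a flag-transitive group of odd order.
\end{cor}

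For projective planes, where the number of points is always odd, Kantor \cite{Kantor87} showed that a flag-transitive plane is Desarguesian unless the group is a Frobenius group of odd order. That last case is still open, whereas Corollary \ref{cor} disposes of its analogue for large quadrangles.

Theorem \ref{thm:main} is not the whole of Conjecture \ref{conj}. It says nothing when $s$ or $t$ is odd, and we do not compute $c$. The proof uses the Classification of Finite Simple Groups, but no computer calculations.

The idea of exploiting odd degree comes from \cite{Kantor87}. Upper bounds on numbers of fixed points were used for quadrangles in \cite{BPP,BFL}, and Feng \cite{Feng} used character-theoretic counting to study point-regular groups when $s=t$ is even. Our starting point is that the fixed structure of a $2$-group is always connected. The argument then runs as follows.

\begin{itemize}
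\item If $G$ has no nontrivial abelian normal subgroup, then it is almost simple (Proposition \ref{prop:AS}).
\item If its socle is of Lie type in characteristic $2$, then $G$ is locally $2$-transitive (Proposition \ref{prop:char2}), so \cite{BLS2} applies.
\item Alternating socles, and socles of large rank in odd characteristic, would produce overlong chains of subquadrangles (Proposition \ref{prop:rank}).
\item In odd characteristic and bounded rank, an approximate Brauer--Wielandt formula shows that no four-group fixes all the lines on a point (Lemma \ref{lem:four}). This is the main step in eliminating the remaining simple groups (Theorem \ref{thm:odd}).
\item An abelian normal subgroup would give a linear group with few orbits, to which the same lemma applies (Theorem \ref{thm:abelian}).
\end{itemize}

\section{Background}

\subsection{Finite generalized quadrangles}

Let $\calQ$ be a finite thick generalized quadrangle of order $(s,t)$, with point set $\calP$, line set $\calL$, incidence graph $\Gamma$, and $n$ flags. Subquadrangles are understood to be thick.

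\begin{lem}[{\cite[\S\S1.2, 2.2]{PT}}]\label{lem:basic}\
\begin{enumerate}[(i)]
\item $|\calP|=(s+1)(st+1)$, $|\calL|=(t+1)(st+1)$, $s\le t^2$ and $t\le s^2$.
\item Let $\mathsf M$ be the point-line incidence matrix. Then $\mathsf M\mathsf M^{\top}$ has the simple eigenvalue $(s+1)(t+1)$ on constant vectors, and its other eigenvalues are $s+t$ and $0$.
\item A subquadrangle of order $(s',t')$ has $s'=s$ or $s't'\le s$. Dually, $t'=t$ or $s't'\le t$.
\end{enumerate}
\end{lem}

Combining (i) and (iii) gives the following.

\begin{lem}\label{lem:sub}
Let $\calQ'$ be a proper subquadrangle of order $(s',t')$.
\begin{enumerate}[(i)]
\item $\calQ'$ has at most $3n^{2/3}$ flags.
\item If $t'<t$, then $t'\le t^{2/3}$ and $\calQ'$ has at most $3t^{5/3}$ lines.
\item If $t'=t$, then $\sqrt t\le s'\le s/t\le t$, and $\calQ'$ has no proper subquadrangle with $t+1$ lines on a point.
\end{enumerate}
\end{lem}

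Consider a nonempty subgeometry with at least $a\ge1$ lines on each point and at least $b$ points on each line. Counting the points on one line and those collinear with them shows that it has at least
\begin{equation}\label{eq:girth}
b\bigl(1+(a-1)(b-1)\bigr)
\end{equation}
points.

\begin{hyp}\label{hyp:basic}
The parameters $s$ and $t$ are even, and $G\le\Aut(\calQ)$ is flag-transitive. We fix a flag $F=(P,\ell)$ and put $A=G_P$, $B=G_\ell$ and $H=A\cap B$. Since $n$ is odd, $H$ contains a Sylow $2$-subgroup $S$ of $G$. For a vertex $v$ of $\Gamma$, we write $W_v$ for the kernel of $G_v$ on the neighbors of $v$.
\end{hyp}

This hypothesis is self-dual and is in force from now on. A normal subgroup of $A$ contained in $H$ lies in $W_P$. In particular, $O_r(A)\le W_P$ for each prime $r$ not dividing $t+1$.

\begin{lem}\label{lem:words}
Let $a\in A\setminus H$ and $b\in B\setminus H$. Then $ab\notin baH$ and $aba\notin babH$. If $a$ and $b$ have odd order, then $\langle a,b\rangle$ is not nilpotent of class at most $2$.
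\end{lem}

\begin{proof}
Since $\Gamma$ has girth $8$, no alternating product of four or six elements of $A\setminus H$ and $B\setminus H$ is trivial. For the last assertion, note that $aba^{-2}bab^{-2}=1$ in any group of class at most $2$.
\end{proof}

The next lemma is a case of Benson's formula \cite[1.9.1]{PT}.

\begin{lem}\label{lem:benson}
For each $g\in G$, the number of flags $(Q,m)$ with $Q^g\in m$ is odd. In particular, $g$ is conjugate to an element of $AB$.
\end{lem}

\begin{proof}
The number in question is the trace of $g\mathsf M\mathsf M^\top$. This equals $(s+1)(t+1)+(s+t)\chi(g)$, where $\chi$ is the character of $G$ on the $(s+t)$-eigenspace. So $\chi(g)$ is a rational algebraic integer, and the number is odd.
\end{proof}

\subsection{Fixed substructures}

For $R\le G$, let $\Gamma^R$ be the subgraph of $\Gamma$ induced on the vertices fixed by $R$. The \emph{center} of a tree is its central vertex or edge.

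\begin{lem}\label{lem:fix}\
\begin{enumerate}[(i)]
\item If $R$ is a $2$-group, then $\Gamma^R$ is either a tree of diameter at most $4$ or a subquadrangle with even parameters.
\item Let $z$ be an involution such that $\Gamma^z$ is a tree whose center is a point $Q$. Then the lines fixed by $z$ are exactly the lines on $Q$.
\item An involution fixes at most $3n^{2/3}$ flags, and at most a proportion $2/\min\{s,t\}$ of the points and of the lines.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The graph $\Gamma^R$ is nonempty and all its valencies are odd. It contains every path of length at most $3$ between two of its vertices. As it has no isolated vertex, it is therefore connected. If it has no cycle, it is a tree of diameter at most $4$. Otherwise it is a possibly non-thick subquadrangle, and its valencies are odd and greater than $1$.

(ii) Every line $m$ contains a fixed point or meets a fixed line. This is clear if $m$ and $m^z$ meet or coincide. Otherwise $z$ fixes one of their $s+1$ transversals. Now all fixed lines pass through $Q$, and all fixed points lie on them. If a line on $Q$ were not fixed, then a line meeting it at another point would violate the first assertion.

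(iii) This follows from (i) and Lemmas \ref{lem:basic}(iii) and \ref{lem:sub}(i).
\end{proof}

\subsection{Sequences of quadrangles}

\begin{hyp}\label{hyp:seq}
We have a sequence of pairs $(\calQ,G)$ satisfying Hypothesis \ref{hyp:basic}, with $n\to\infty$.
\end{hyp}

We assume this for the rest of the paper. We fix a non-principal ultrafilter, suppress the index, and understand every assertion to hold for almost all indices. We write $a\lesssim b$ if $a\le bn^{o(1)}$, and $a\approx b$ if $a\lesssim b\lesssim a$. A number $a\ge1$ is \emph{small} if $a\lesssim1$, and is \emph{large} otherwise. A group is small or large according to its order. Thus
\[
n\approx s^2t^2,\qquad |\calP|\approx s^2t,\qquad n^{1/6}\lesssim s,t\lesssim n^{1/3}.
\]

The pointwise stabilizer of an ordinary pentagon fixes a subquadrangle, and fixing any further point enlarges that subquadrangle. By Lemma \ref{lem:sub}(i), $G$ has a base of size $O(\log n)$. Hence $\log|G|$ is small, and so is $|\Out(T)|$ for every nonabelian simple section $T$ of $G$.

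\begin{lem}\label{lem:whorl}
Let $R\le A$ be a $2$-group such that $C_A(R)W_P$ has small index in $A$. Then $\Gamma^R$ is a tree with center $P$ or a subquadrangle of order $(s',t)$. If $|R|=2$, then $R\le W_P$.
\end{lem}

\begin{proof}
Every orbit of $C_A(R)$ on the lines through $P$ has length $\approx t$, and $R$ fixes one of these orbits pointwise. If $\Gamma^R$ is a subquadrangle, apply Lemma \ref{lem:sub}(ii). If it is a tree, then $P$ is not a leaf, and the center is fixed by $C_A(R)$, which fixes no line on $P$. So the center is $P$. The last assertion follows from Lemma \ref{lem:fix}(ii).
\end{proof}

\subsection{Linear groups}

For standard facts on groups of Lie type we refer to \cite{GLS,KL}. We use the following two repeatedly, for $T$ of Lie type in characteristic $p$. By the Borel--Tits theorem, a subgroup $X$ with $O_p(X)\ne1$ lies in a proper parabolic subgroup. By Tits's lemma, a subgroup containing a Sylow $p$-subgroup lies between $O^{p'}(\Pi)$ and $\Pi$ for some parabolic subgroup $\Pi$. Note also that a large quasisimple group of Lie type and bounded rank has no proper subgroup of small index.

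The theorem of Larsen and Pink \cite[Theorem 0.2]{LP} takes the following form in our notation.

\begin{lem}\label{lem:LP}
Let $X$ be a finite subgroup of $\GL(d,\overline\F_p)$, with $d$ bounded. Then $X$ has a characteristic subgroup $X^\circ\ge O_p(X)$ of small index such that $X^\circ/O_p(X)$ is a central product of an abelian $p'$-group of bounded rank and boundedly many large quasisimple groups of Lie type, of bounded rank, in characteristic $p$.
\end{lem}

We call these quasisimple groups the \emph{large components} of $X$.

\begin{lem}\label{lem:BW}
Let $X$ be an extension of a group of odd order by a group as in Lemma \ref{lem:LP}, with $p$ odd.
\begin{enumerate}[(i)]
\item The number of conjugacy classes of homomorphisms from a four-group to $X$ is small.
\item If $E=\{1,z_1,z_2,z_3\}\le X$ is a four-group, then
\[
|X|\,|C_X(E)|^2\approx|C_X(z_1)|\,|C_X(z_2)|\,|C_X(z_3)|.
\]
\end{enumerate}
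\end{lem}

\begin{proof}
There is a normal series of $X$, of bounded length, in which each factor $K$ has odd order, or is small, or is abelian of bounded rank, or is a product of boundedly many simple groups of Lie type of bounded rank in characteristic $p$. In each case $|H^1(R,K)|$ is small for any action of a group $R$ of order at most $4$. In the last case this follows from the Lang--Steinberg theorem. Induction along the series gives (i), and shows that $|C_X(R)|\approx\prod_K|C_K(R)|$. So it suffices to prove (ii) for each factor $K$.

For $K$ of odd order, this is the Brauer--Wielandt formula \cite{Wielandt}, and for small $K$ it is trivial. If $K$ is an abelian $2$-group of bounded rank, then the map to $K$ from the direct sum of the four eigengroups of $E$ has bounded kernel and cokernel, and (ii) follows.

In the last case, we may assume that $E$ is transitive on the simple factors of $K$. Write $K=O^{p'}(\mathbf K^\sigma)$, where $\mathbf K$ is semisimple, $\sigma$ is a Steinberg endomorphism, and $E$ acts on $\mathbf K$ by algebraic automorphisms commuting with $\sigma$. (Field automorphisms become permutations of simple factors after restriction of scalars.) If $q$ is the level of $\sigma$, then $|C_K(R)|\approx q^{\dim C_{\mathbf K}(R)}$ for $R\le E$. Since $p$ is odd, these dimensions can be computed in the Lie algebra, where the required identity holds because $E$ is diagonalizable.
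\end{proof}

Say that a simple group $T$ of Lie type over $\F_q$, with $q$ odd, has \emph{type} (P) if it is $\PSL(m,q)$ with $m$ not a power of $2$, or is $E_6(q)$. The facts below are read off from the classification of the maximal subgroups of odd index \cite{Kantor87,LS}; see \cite{Maslova} for the exact conditions in classical groups.

\begin{lem}\label{lem:oddindex}
Let $T$ be a large simple group of Lie type over $\F_q$, of bounded rank and odd characteristic $p$. Define $r$ so that the maximal tori of $T$ have order $\approx q^r$.
\begin{enumerate}[(i)]
\item If $T$ is not of type {\rm(P)}, then it has no proper parabolic subgroup of odd index. Each proper subgroup $X$ of odd index then satisfies $O_p(X)=1$ and $|T:X|\gtrsim q^{3r/2}$.
\item If $T=\PSL(m,q)$ has type {\rm(P)}, then a maximal subgroup of odd index in a group between $T$ and $\PGL(m,q)$, not containing $T$, is reducible, or imprimitive with summands of $2$-power dimension, or a subfield subgroup of odd degree.
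\item A maximal subgroup of odd index in $E_6(q)$ is a parabolic subgroup of type $D_5$, or the normalizer of a subgroup of type $D_4T_2$ or of a split maximal torus, or a subfield subgroup of odd degree.
\end{enumerate}
\end{lem}

\section{Reduction to almost simple groups}

\begin{prop}\label{prop:AS}
If $G$ has no nontrivial abelian normal subgroup, then $G$ is almost simple.
\end{prop}

\begin{proof}
Let $M=T_1\times\dots\times T_k$ be the socle of $G$, with each $T_i$ nonabelian simple, and suppose that $k\ge2$. Write $S_i,A_i,B_i,H_i$ for the intersections of $S,A,B,H$ with $T_i$.

Since $k\le\log|G|$ is small, $N_G(T_i)$ has small index in $G$. If $T_i$ fixed a vertex, it would fix the $N_G(T_i)$-orbit of that vertex, contrary to Lemma \ref{lem:fix}(iii). So no $T_i$ fixes a vertex. Consequently $\Gamma^R$ is a subquadrangle whenever the $2$-group $R$ centralizes some $T_i$, since $T_i$ would fix the center of a tree.

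The $N_G(T_k)$-orbit of $F$ consists of $T_k$-orbits of the same odd length, and an involution of $T_k$ fixes a flag in each of them. Lemma \ref{lem:fix}(iii) gives $|F^{T_k}|\gtrsim n^{1/3}$. The subquadrangles $\Gamma^{S_1\cdots S_i}$, for $i<k$, all contain $F^{T_k}$. They decrease strictly, because $T_i$ acts faithfully on $\Gamma^{S_1\cdots S_{i-1}}$. By Lemma \ref{lem:sub}(i), $k\le3$. Hence $|G:M|$ is small.

By Lemma \ref{lem:words}, if $A_i\ne H_i$ and $B_j\ne H_j$, then $i=j$. Suppose that this happens, say with $i=j=1$. Then $A_2=H_2=B_2$ is normalized by $M_P$ and $M_\ell$, so it fixes the orbit of $F$ under $\langle M_P,M_\ell\rangle$. By \eqref{eq:girth}, that orbit has size $\approx n$. This contradicts Lemma \ref{lem:fix}(iii).

Up to duality, then, $A_i=H_i$ for all $i$. The product of the $A_i$ is normal in $A$, so $S_1\le W_P$. For $1\ne R\le S_1$, the subquadrangle $\Gamma^R$ has $t+1$ lines on each point, and so equals $\Gamma^{S_1}$ by Lemma \ref{lem:sub}(iii). The stabilizer of $\Gamma^{S_1}$ in $T_1$ therefore contains every $N_{T_1}(R)$. It is a proper subgroup, since otherwise $T_1$ would act trivially on $\Gamma^{S_1}$. So it is strongly embedded. By Bender's theorem \cite{Bender}, $T_1$ is a group of Lie type of rank one in characteristic $2$. Every proper subgroup containing $S_1$ then normalizes $S_1$, and so $S_1\le O_2(B)\le W_\ell$. Now $\Gamma^{S_1}$ has order $(s,t)$, which is absurd.
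\end{proof}

When $G$ is almost simple with socle $T$, we write $X_T=X\cap T$ for $X\le G$. Since $|G:T|$ is small, we have $|A_T:H_T|\approx t$, $|B_T:H_T|\approx s$ and $|T:H_T|\approx n$.

\section{Characteristic two, and socles of unbounded rank}

\begin{prop}\label{prop:char2}
If $G$ is almost simple, with socle $T$ of Lie type in characteristic $2$, then $G$ is locally $2$-transitive.
\end{prop}

\begin{proof}
Let $U=S_T$. By Tits's lemma, there are standard parabolic subgroups $\Pi_I,\Pi_J\ne T$ with $O^{2'}(\Pi_I)\le A_T\le\Pi_I$ and $O^{2'}(\Pi_J)\le B_T\le\Pi_J$. Then
\[
1\ne Z(U)\le O_2(\Pi_I)\cap O_2(\Pi_J)\le W_P\cap W_\ell.
\]
So $\Gamma^{Z(U)}$ is a tree, with center $P$, $\ell$ or $F$. Up to duality, $N_G(U)\le A$.

Let $N_1$ be the subgroup of $N_G(U)$ that acts trivially on the Coxeter diagram. It contains the Borel subgroup $N_T(U)$ and normalizes $O^{2'}(\Pi_J)$. Suppose that some $g\in N_1$ moves $\ell$. Then $O^{2'}(\Pi_J)$ fixes both $\ell$ and $\ell^g$, and hence fixes $P$. This gives $\Pi_J\le A$ and $B_T=H_T$, whereas $s$ is large. Thus $N_1\le H$, and so $A_T=\Pi_I$, $B_T=\Pi_J$ and $H_T=\Pi_{I\cap J}$.

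Both $I\setminus J$ and $J\setminus I$ are nonempty. Take $i\in I\setminus J$ and $j\in J\setminus I$, and apply Lemma \ref{lem:words} to representatives of the corresponding reflections. We find that $i$ and $j$ are joined by a multiple bond. So the diagram is a path with just one such bond, and $I\setminus J=\{i\}$ and $J\setminus I=\{j\}$. In particular, $N_G(U)/N_1$ is a $2$-group, so $N_G(U)=N_1S\le H$. By the Frattini argument, $A=A_TH$ and $B=B_TH$.

The component of $I$ containing $i$ has type $A$, with $i$ as an end node. Hence $\Pi_I$ is $2$-transitive on the cosets of $\Pi_{I\cap J}$. The same holds for $\Pi_J$.
\end{proof}

\begin{prop}\label{prop:rank}
Suppose that $G$ is almost simple. Then its socle $T$ is neither an alternating group nor a classical group of unbounded dimension in odd characteristic.
\end{prop}

\begin{proof}
Let $d$ be the degree or dimension of $T$, so that $d\to\infty$. Fix an integer $j$, to be chosen below.

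If $T$ is alternating, let $z_1,\dots,z_j$ be disjoint double transpositions, let $C_i$ be the alternating group on the points fixed by $z_1,\dots,z_i$, and put $\mu=d$. If $T$ is classical over $\F_q$, choose $j$ independent $4$-spaces and a complement to their sum. When there is a form, take them all nondegenerate and mutually perpendicular, with the $4$-spaces of plus type in the orthogonal case. Let $z_i$ act as $-1$ on the $i$th $4$-space and trivially on the other summands. Let $C_i$ be the quasisimple classical group on the sum of all summands but the first $i$, and put $\mu=q^d$.

In both cases $|z_1^G|\le\mu^{c_1}$ for an absolute constant $c_1$, and every proper subgroup of $T$ or of $C_j$ has index at least $\mu^{1/2}$. Since $z_1$ fixes at least $n/|z_1^G|$ flags, Lemma \ref{lem:fix}(iii) gives $n\le\mu^{4c_1}$.

Suppose that $C_j$ fixes no vertex. Then the graphs $\Gamma^{\langle z_1,\dots,z_i\rangle}$, for $i\le j$, are subquadrangles on which $C_i$ acts nontrivially. They decrease strictly, because $z_{i+1}$ is a noncentral element of $C_i$. The last of them has at least $\mu^{1/2}\ge n^{1/(8c_1)}$ flags. For a suitable absolute constant $j$, this contradicts Lemma \ref{lem:sub}(i).

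So $C_j$ fixes a point or a line. A conjugate $z\in C_j$ of $z_1$ then fixes at least a proportion $|z^{C_j}|/|z^G|$ of the points or of the lines. This proportion is at least $1/2$ in the alternating case, and at least $q^{-O(1)}$ in the classical case, where $q$ is small because $n\ge q^{d/2}$. This contradicts Lemma \ref{lem:fix}(iii).
\end{proof}

\section{The kernel of the local action in odd characteristic}

The results of this section will be used twice: for almost simple groups, and for groups with an abelian normal subgroup.

\begin{hyp}\label{hyp:lin}
The group $G$ has a normal subgroup $C$ of odd order that is semiregular on points, and $G/C$ has a normal subgroup $Y$ of small index. The group $Y$ is a central product of an abelian $p'$-group of bounded rank and boundedly many large quasisimple groups of Lie type, of bounded rank, in odd characteristic $p$. We write $G^*$ for the preimage of $Y$ in $G$, and we identify $A$ with its image in $G/C$.
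\end{hyp}

Such a group $Y$ lies in a reductive group of bounded rank, so it is linear of bounded degree. Hence Lemma \ref{lem:BW} applies to every subgroup of $G^*$.

\begin{lem}\label{lem:four}
Assume Hypothesis \ref{hyp:lin}. Then $W_P\cap G^*$ contains no four-group.
\end{lem}

\begin{proof}
Suppose that $E=\{1,z_1,z_2,z_3\}\le W_P\cap G^*$. Write $X^*=X\cap G^*$. For $1\ne R\le E$, put
\[
s_R=|C_{B^*}(R):C_{H^*}(R)|,\qquad x_R=|C_{G^*}(R):C_{A^*}(R)|,
\]
and abbreviate these to $s_i,x_i$ when $R=\langle z_i\rangle$. Lemma \ref{lem:BW}(ii), applied to $G^*$, $A^*$, $B^*$ and $H^*$, gives
\begin{equation}\label{eq:BW}
s\,s_E^2\approx s_1s_2s_3,\qquad s^2t\,x_E^2\approx x_1x_2x_3.
\end{equation}
By Lemma \ref{lem:BW}(i) for $W_P^*$, the group $C_{A^*}(R)W_P$ has small index in $A$. So Lemma \ref{lem:whorl} applies. Either $\Gamma^R$ is a tree with center $P$, and then $s_R=x_R=1$, or it is a subquadrangle of order $(s',t)$. In both cases $s_R\le s/t+1$.

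Suppose that $\Gamma^E$ is a subquadrangle. Then $\Gamma^{z_i}=\Gamma^E$ for each $i$, by Lemma \ref{lem:sub}(iii). The kernel $K$ of $C_{B^*}(z_i)$ on this subquadrangle contains $E$ and lies in $H$. By Lemma \ref{lem:BW}(i), $C_{B^*}(E)K$ has small index in $C_{B^*}(z_i)$. Hence $s_i\approx s_E$, and \eqref{eq:BW} gives $s\approx s_E\le s/t+1$. This is false.

So $s_E=x_E=1$ and $s\approx s_1s_2s_3$. Since $s_i\le s/t+1$, at least two of the $s_i$ exceed $1$. For these, \eqref{eq:girth} applied to the orbit of $F$ under $C_{G^*}(z_i)$ gives $x_i\gtrsim s_i^2t$. Therefore $x_1x_2x_3\gtrsim s^2t^2$, contradicting \eqref{eq:BW}.
\end{proof}

We next describe the subgroups of odd index in a group $T$ of type (P). Let $S_T$ be a Sylow $2$-subgroup of $T$. Choose a split maximal torus $D$ such that $S_T$ contains a Sylow $2$-subgroup of $N_T(D)$, and let $X_\alpha$ denote the root subgroups with respect to $D$.

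If $T=\PSL(m,q)$, then the natural module $V$ is a sum of irreducible modules for the preimage of $S_T$. We call them \emph{blocks}. Their dimensions are the distinct powers of $2$ in the binary expansion of $m$. A \emph{block involution} is an involution of $T$ represented by a matrix acting as $\pm1$ on each block. If $T=E_6(q)$, the block involution is the central involution of $S_T$, whose centralizer is a Levi subgroup of type $D_5$. In both cases the block involutions lie in $D$.

A root $\alpha$ is a \emph{cross root} if some block involution inverts $X_\alpha$, and the elements of $X_\alpha$ are then \emph{cross elements}. No cross root is fixed by $N_{S_T}(D)$.

\begin{lem}\label{lem:typeP}
Let $T$ be large, of bounded rank and of type {\rm(P)}, and let $S_T\le X\le T$.
\begin{enumerate}[(i)]
\item There is a subgroup $X^\dagger$ with $O_p(X)\le X^\dagger\le X$, normalized by $N_{\Aut(T)}(X)$ and generated by cross elements, such that every block involution centralizes a subgroup of small index in $X/X^\dagger$. The quotient $X^\dagger/O_p(X)$ is a product of large components of type {\rm(P)}.
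\item Some block involution centralizes a subgroup of small index in $X/O_p(X)$, unless $X$ is the normalizer of a large subfield subgroup of odd degree (possibly $T$ itself).
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_2$ be the $2$-torsion of the preimage of $D$ in the simply connected cover of $T$. Distinct pairs $\pm\alpha$ of roots restrict to distinct nontrivial characters of $D_2$. By coprime action, a $D_2$-invariant $p$-subgroup of $T$ is generated by its centralizers of the subgroups of index $2$ in $D_2$. Each of these centralizers lies in a single $X_\alpha$. So every such $p$-subgroup is generated by root elements.

The simple factors of the common centralizer of the block involutions have no proper parabolic subgroups of odd index. Hence $O_p(X)$ meets this centralizer trivially, and $O_p(X)$ is generated by cross elements.

Let $T=\PSL(m,q)$. Each composition factor $V'$ of $X$ on $V$ is isomorphic to a sum of blocks, and $X/O_p(X)$ acts faithfully, modulo scalars, on the sum of these factors. If $V'$ is a single block, then the block involutions act on it as scalars. Otherwise $m'=\dim V'$ is not a power of $2$. Apply Lemma \ref{lem:oddindex}(ii) in the smallest subfield subgroup containing the group induced on $V'$. That induced group is small, or it is imprimitive with each summand inside a block, or it has a large normal subgroup $\SL(m',q_0)$. In the first two cases, the block involutions centralize a subgroup of small index in it.

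Let $X^\dagger/O_p(X)$ be the product of the components arising in the third case. Each of them contains the diagonal involutions on $V'$, so it is generated by root elements for cross roots. These lift to cross elements of $X$ by the first paragraph. This proves (i).

If $X$ fixes a proper nonzero subspace, then a block involution acting as a scalar on it, and on the quotient, centralizes $X/O_p(X)$. If $X$ is irreducible, then (ii) follows from the three cases above.

Now let $T=E_6(q)$, and apply Lemma \ref{lem:oddindex}(iii) in the smallest subfield subgroup containing $X$. If $X$ is the normalizer of a large subgroup $E_6(q_0)$, let $X^\dagger$ be that subgroup. It contains the image of $D_2$, so it is generated by cross elements. Otherwise $X$ is small or lies in one of the other subgroups listed. In each of those, the block involution centralizes a subgroup of bounded index modulo the unipotent radical, and we take $X^\dagger=O_p(X)$.
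\end{proof}

\begin{lem}\label{lem:inv}
Assume Hypothesis \ref{hyp:lin}, and suppose that $p\nmid t+1$. Let $L\not\le A$ be a large component of $Y$, let $T=L/Z(L)$, and let $X$ be the projection of $A\cap Y$ to $T$.
\begin{enumerate}[(i)]
\item If $T$ is not of type {\rm(P)}, then every large component of $A\cap L$ lies in $W_P$.
\item The group $W_P\cap G^*$ has even order, unless $T$ has type {\rm(P)}, $|Z(L)|$ is odd, and $X$ is the normalizer of a large proper subfield subgroup of odd degree.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:oddindex}(i), $O_p(A\cap L)=O_p(H\cap L)=1$. A large component $L_1$ of $A\cap L$ is subnormal in $A$, so $|L_1:L_1\cap H|$ divides $t+1$. Thus $L_1\cap H$ contains a Sylow $p$-subgroup of $L_1$. If $L_1\not\le H$, then Tits's lemma gives $O_p(L_1\cap H)\ne1$, and so $O_p(H\cap L)\ne1$. Hence $L_1\le H$. The same applies to all $A$-conjugates of $L_1$, so $L_1\le W_P$.

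(ii) An involution in $Z(L)$ centralizes $A\cap Y$, and so lies in $W_P$ by Lemma \ref{lem:whorl}. We may therefore assume that $|Z(L)|$ is odd. The image of $A\cap L$ is normal in $X$ and contains a Sylow $2$-subgroup of $T$. In particular, $X\ne T$.

It suffices to find an involution of $X$ that centralizes a subgroup of small index in $X/O_p(X)$. Indeed, such an involution lifts to an involution $z\in A\cap L$. By coprime action, $C_A(z)O_p(A)$ has small index in $A$. Since $O_p(A)\le W_P$, Lemma \ref{lem:whorl} then gives $z\in W_P$.

If $T$ has type (P), apply Lemma \ref{lem:typeP}(ii). Otherwise $O_p(X)=1$, and by (i) we may assume that $X$ has no large component. So $X^\circ$ is abelian. For $T=\PSL(2,q)$ or ${}^2G_2(q)$, the lists of maximal subgroups show that $X^\circ$ is centralized by an involution, up to small index.

In the other cases, let $\mathbf G$ be the ambient simple algebraic group, and let $\mathbf Z$ be the connected center of the connected centralizer of $X^\circ$ in $\mathbf G$. This is a torus, normalized by $X$, and it contains a subgroup of bounded index in $X^\circ$. Since $X$ has odd index, it contains an element $x$ of order $4$ from a long root subgroup $\SL(2,q)$. In $\mathbf G$, this element is conjugate to $\alpha^\vee(\iota)$, where $\alpha$ is long and $\iota^2=-1$. Its $\iota^{\pm1}$-eigenspace on the Lie algebra is spanned by the root vectors with $\langle\beta,\alpha^\vee\rangle=\pm1$, so each of these two eigenspaces consists of nilpotent elements. Neither can meet the Lie algebra of $\mathbf Z$ nontrivially. Hence $x^2$ acts trivially on that Lie algebra and, as $p$ is odd, on $\mathbf Z$.
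\end{proof}

\section{Almost simple groups in odd characteristic}

\begin{thm}\label{thm:odd}
The group $G$ is not almost simple with socle of Lie type of bounded rank in odd characteristic.
\end{thm}

Suppose that it is, with socle $T$ defined over $\F_q$ in characteristic $p$. Then Hypothesis \ref{hyp:lin} and its dual hold, with $C=1$ and $Y=T$.

\begin{lem}\label{lem:center}
Let $z$ be an involution in $S_T\cap W_P$. Then $z$ is the only such involution, $\Gamma^z$ is a tree with center $P$, and $C_G(z)\le A$.
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:four}, and the Frattini argument gives $A=C_A(z)W_P$. By Glauberman's $Z^*$-theorem \cite{Glauberman}, $S_T$ contains a conjugate $z_1\ne z$ of $z$. If $\Gamma^z$ were a subquadrangle of order $(s',t)$, then so would $\Gamma^{z_1}$ be, and $z_1$ would lie in $W_P$. So Lemma \ref{lem:whorl} shows that $\Gamma^z$ is a tree with center $P$.
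\end{proof}

\begin{lem}
The group $T$ is not of type {\rm(P)}.
\end{lem}

\begin{proof}
Suppose that it is, and use the notation of Lemma \ref{lem:typeP}. Root elements for two roots that are not opposite generate a $p$-group of class at most $2$. By Lemma \ref{lem:words}, if $A\setminus H$ meets $X_\alpha$ and $B\setminus H$ meets $X_\beta$, then $\beta=-\alpha$. A cross root can be moved by $S_T\le H$, so $A\setminus H$ and $B\setminus H$ cannot both contain cross elements.

Up to duality, then, $(A_T)^\dagger\le H$, and so $(A_T)^\dagger\le W_P$. By Lemma \ref{lem:four}, $(A_T)^\dagger=O_p(A_T)$. Lemmas \ref{lem:typeP}(i) and \ref{lem:whorl} now show that a block involution $z$ lies in $W_P$.

Let $z_1\ne z$ be a conjugate of $z$ in $D$. Then $z_1\in S_T$. By Lemma \ref{lem:center}, $\Gamma^{z_1}$ is a tree whose center is a point $P_1\ne P$, and $P_1\in\ell$ because $z_1$ fixes $\ell$. The torus $D$ centralizes $z$ and $z_1$, so it fixes $P$ and $P_1$. Hence $D\le H$.

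For odd $q>11$, a subgroup containing $D$ is the product of a normal subgroup generated by root subgroups and a subgroup of $N_T(D)$, by \cite{Seitz}. Since $s$ and $t$ are large, there are root subgroups $X_\alpha\le A$ and $X_\beta\le B$ meeting $H$ trivially. As above, $\beta=-\alpha$. But then $a=x_\alpha(1)$ and $b=x_{-\alpha}(-1)$ satisfy $aba=bab$, contrary to Lemma \ref{lem:words}.
\end{proof}

By Lemma \ref{lem:oddindex}(i), each of $A_T$, $B_T$ and $H_T$ now has trivial $O_p$.

\begin{lem}
The prime $p$ does not divide both $s+1$ and $t+1$.
\end{lem}

\begin{proof}
Suppose that it does. Then $st+1\equiv2\pmod p$, so $n_p=(s+1)_p(t+1)_p$.

For $X\le T$, let $a(X)$ be the largest order of an abelian $p'$-subgroup of $X$. If $O_p(X)=1$, then Lemma \ref{lem:LP} and the order formulae give $|X|\approx|X|_p^2\,a(X)$. Since $a(B_T)\ge a(H_T)$, we obtain $s\gtrsim(s+1)_p^2$. Similarly $t\gtrsim(t+1)_p^2$. Therefore $n\approx s^2t^2\gtrsim n_p^4$.

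On the other hand, $n\approx n_p^2\,q^r/a(H_T)$, with $r$ as in Lemma \ref{lem:oddindex}. It follows that $n^{1/2}\lesssim q^r/a(H_T)$. Lemma \ref{lem:oddindex}(i) now gives
\[
q^{3r/2}\lesssim\min\{|\calP|,|\calL|\}\lesssim n^{3/4}\lesssim\bigl(q^r/a(H_T)\bigr)^{3/2}.
\]
So $a(H_T)$ is small, and hence so is $H_T$. But then $|T|\approx n\lesssim q^{2r}$, whereas $|T|\gtrsim q^{3r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Up to duality, $p\nmid t+1$. By Lemmas \ref{lem:inv} and \ref{lem:center}, there is a unique involution $z\in S_T\cap W_P$, and $C_G(z)\le A$. Moreover $A=C_G(z)W_P$.

The large components of $C_T(z)$ lie in the product of the large components of $A_T$. So they lie in $W_P$, by Lemma \ref{lem:inv}(i). Since $t$ is large, the connected centralizer of $z$ in the algebraic group must have a nontrivial central torus $\mathbf Z$. Also $(\mathbf Z\cap T)W_P$ has small index in $A$.

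The central torus of an involution centralizer has dimension at most $1$. Hence $S_1=C_{S_T}(\mathbf Z)$ has index at most $2$ in $S_T$. By Lemma \ref{lem:whorl}, every involution of $S_1$ lies in $W_P$, so $z$ is the only one. Thus $T$ has $2$-rank $2$, and by \cite{ABG} it is $\PSL(2,q)$, $\PSL(3,q)$ or $\PSU(3,q)$. In the last two groups $C_T(z)$ centralizes $\mathbf Z$, so $S_1=S_T$ contains a four-group. Therefore $T=\PSL(2,q)$, and $A_T=C_T(z)$ is dihedral of order $q-\epsilon$, where $q\equiv\epsilon=\pm1\pmod4$.

By Dickson's list, $B_T$ is dihedral or a subfield subgroup. In the first case, the duals of Lemmas \ref{lem:whorl} and \ref{lem:center} show that $B_T$ is also an involution centralizer. Then $H_T$ is small and $n\approx s^2t^2\approx q^4$, which exceeds $|G|$.

So $B_T$ is $\PSL(2,q_0)$ or $\PGL(2,q_0)$, and $H_T=C_{B_T}(z)$ has order $\approx q_0$. Thus $s\approx q_0^2$, $t\approx q/q_0$ and $n\approx q^3/q_0$. This forces $q=q_0^3$ and $B_T=\PSL(2,q_0)$. Hence
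\[
t+1=u(q_0^2+\epsilon q_0+1)
\]
for a small odd integer $u$. We have $(s+1)_p\approx q_0$ and $n_p\approx q_0^3$, so $(st+1)_p\approx q_0^2$. Consequently the $p$-part of $t-1=(s+1)t-(st+1)$ is large. But $t-1\equiv u-2\pmod{q_0}$, and $u-2$ is a nonzero integer of small absolute value. This is a contradiction.
\end{proof}

\section{Abelian normal subgroups}

If $N$ is an abelian normal subgroup of $G$, then Lemma \ref{lem:words} shows that $N_P\le N_\ell$ or $N_\ell\le N_P$. The first lemma below needs only Hypothesis \ref{hyp:basic}, so it may also be applied to subquadrangles.

\begin{lem}\label{lem:N}
Let $N\ne1$ be an elementary abelian normal $p$-subgroup of $G$ with $N_P\le N_\ell$, and put $k=|N_\ell:N_P|$. Then $p$ is odd and $k\ge3$. Each line on $P$ contains exactly $k$ points of $P^N$, and each element of $N$ fixes an odd number of lines. If $N_P=1$, then $w=|N|/k$ satisfies
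\[
1+t(k-1)\le w\le|\calL|^{1/2},
\]
and either $s>t$ or $s<8$.
\end{lem}

\begin{proof}
A normal $2$-subgroup fixes every flag, so $p$ is odd. If $k=1$, then $N_P$ is normal in $\langle A,B\rangle=G$, so $N_P=N_\ell=1$. We exclude this possibility below.

The number of lines of $\ell^N$ on $P$ divides $t+1$. If it exceeds $1$, then there are $x,y\in N$ such that $P^x,P^y\in\ell$ and the lines $\ell,\ell^x,\ell^y$ are distinct. Then $P^x,P^y,P^{xy}$ form a triangle, which is impossible. So the number is $1$. It follows that, for any flag $(Q,m)$ and $g\in N$, we have $Q^g\in m$ if and only if $g\in N_m$. Hence each line on $P$ contains exactly $k$ points of $P^N$. By Lemma \ref{lem:benson}, each $g\in N$ fixes an odd number of lines. In particular $N_\ell\ne1$, so $k\ge3$.

Let $N_P=1$. The lower bound on $w$ is \eqref{eq:girth}, applied to $P^N$ and the lines meeting it. Each nonidentity element of $N$ fixes a whole $N$-orbit of $w$ lines. So $(kw-1)w\le(k-1)|\calL|$, which gives the upper bound.

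Finally, evaluate the quadratic form $\mathsf M\mathsf M^\top$ on the characteristic vector of $P^N$. By Lemma \ref{lem:basic}(ii),
\[
k(t+1)\le s+t+|N|/(s+1).
\]
If $s\le t$, this gives $w\ge(s+1)(t+1)/3$. Since $w^2\le|\calL|<(s+1)(t+1)^2$, we get $s<8$.
\end{proof}

\begin{hyp}\label{hyp:N}
The group $G$ has an abelian minimal normal $p$-subgroup $N$, with $N_P\le N_\ell$. We define $k$ and $w$ as above, put $C=C_G(N)$, and use bars for images in $\overline G=G/C$, which is an irreducible subgroup of $\GL(N)$.
\end{hyp}

We assume this until Theorem \ref{thm:abelian}.

\begin{lem}\label{lem:C}\
\begin{enumerate}[(i)]
\item The group $C$ is semiregular on points, and so has odd order.
\item We have $p\nmid t+1$ and $|N|\lesssim t^3$.
\item The subgroups $N_m$, for lines $m$ on $P$, meet pairwise trivially. If a product of three nonidentity elements of their union is trivial, then all three lie in the same $N_m$.
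\item Every orbit of $\overline G$ on $N\setminus\{1\}$ has length at least $t+1$, and $|\overline G:\overline B|>w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $C_P\ne1$. This group fixes $P^N$ pointwise, and so fixes every line meeting $P^N$. Hence $\Gamma^{C_P}$ is a proper subquadrangle of order $(s',t)$. Its points are the points $Q$ with $C_Q=C_P$, so its translates partition $\calP$. Therefore $s'+1$ divides $s+1$, and $s'$ is even. The stabilizer of the subquadrangle is flag-transitive on it, and $N$ induces a nontrivial point-semiregular normal subgroup. Since $\sqrt t\le s'\le t$, this contradicts Lemma \ref{lem:N}.

(ii) The prime $p$ divides $s+1$. If it divided $t+1$, it would not divide $st+1$. Then $w$, which divides $|\calL|$, would divide $t+1$, contrary to Lemma \ref{lem:N}. That lemma also gives $w\lesssim t^2$ and $k\lesssim t$.

(iii) This holds because $N_P=1$ and $\calQ$ has no triangles.

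(iv) Each nonidentity element of $N$ is conjugate into $N_\ell$, and so has a conjugate in $N_m$ for each line $m$ on $P$. Since the conjugates of $N_\ell$ cover $N$, there are at least $(|N|-1)/(k-1)>w$ of them.
\end{proof}

\begin{lem}\label{lem:linear}
Hypothesis \ref{hyp:lin} holds, with this subgroup $C$ and this prime $p$.
\end{lem}

\begin{proof}
Let $N=N_1\times\dots\times N_b$ be a system of imprimitivity for $\overline G$ with $b$ maximal. A nonidentity element of $N_1$ has at most $b|N|^{1/b}$ conjugates, so $b\le3$ by Lemma \ref{lem:C}(ii),(iv).

Let $X$ be the primitive group induced on $N_1$, let $Z$ be a maximal abelian normal subgroup of $X$, and let $K=F^*(C_X(Z))$. By the standard structure theory of primitive linear groups, $Z$ is cyclic, and $K$ is a central product of $Z$, extraspecial groups and quasisimple groups. An irreducible constituent of $K$ on $N_1$ is faithful. Over its endomorphism field $\F_q$, it is a tensor product of modules for these factors, of total dimension $d$ say, where $q^d\le|N|$.

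Since $d\le\log_2|N|$, the index $|X:K|$ is small, and so is the product of the extraspecial factors. By the lower bounds for degrees in \cite[\S5.3]{KL}, so is the product of the sporadic and cross-characteristic factors. Let the remaining $e$ factors have degrees $d_1\ge\dots\ge d_e$. If $e$ is unbounded, then $\sum_{i\ge2}d_i^2\le e\,2^{2-e}d=o(d)$, so the product of all but the first is small.

In every case, then, $X$ has a normal subgroup of small index that is a central product of $Z$ and boundedly many large quasisimple groups, each alternating or of Lie type in characteristic $p$. Intersect $\overline G$ with the product of the corresponding subgroups for $N_1,\dots,N_b$. This gives a normal subgroup $Y$ of small index in $\overline G$ that has the same form, except that its abelian part has rank at most $3$.

It remains to exclude a large component $L$ of $Y$ of unbounded degree or rank $r$. For such an $L$ we have $\log|L|\ge\varepsilon d\log q$ for a fixed $\varepsilon>0$. If $L$ is defined over $\F_{q_1}$, then Steinberg's tensor product theorem gives $\log q_1=O(\log d\log q)$, and so $d=O(r^2\log d)$. If $L$ is alternating, then $d=O(r\log r)$. In both cases $\log d=O(\log r)$.

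The group $L$ contains $j\ge r/10$ pairwise commuting nonabelian $2$-subgroups. For each $i$, choose an involution $z_i$ in both the center and the derived subgroup of the $i$th one. The absolutely irreducible constituents of their product on $N$ have dimension at most $d$. On each of them, at most $\log_2d$ of the $z_i$ act nontrivially. Hence
\[
\prod_{i=1}^j|[N,z_i]|\le|N|^{\log_2d}.
\]
So there are distinct commuting involutions $z,z'$ with $[N,z]$ and $[N,z']$ both small. We may take them in $S$. Put $R=\langle z,z'\rangle$. Interchanging $z$ and $z'$ if necessary, we have $C_N(R)\ne C_N(z)$.

The group $C_N(R)$ has order $\approx|N|$, so it fixes no vertex. Hence $\Gamma^z$ and $\Gamma^R$ are subquadrangles. They are distinct, because $N$ is semiregular on points. By Lemma \ref{lem:sub}(ii),(iii), $\Gamma^R$ has at most $3t^{5/3}$ lines.

Each element of $C_N(R)$ fixes an odd number of lines, which are permuted by $R$. So it fixes a line of $\Gamma^R$, and with it an orbit of at least $|C_N(R)|/k$ such lines. Each line is fixed by only $k$ elements of $N$. Therefore $|C_N(R)|^2\le3k^2t^{5/3}$, that is, $w^2\lesssim t^{5/3}$. This contradicts $w>t$.
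\end{proof}

\begin{lem}\label{lem:comp}
Some large component of $Y$ is not contained in $A$.
\end{lem}

\begin{proof}
Let $M$ be the product of the large components of $Y$, which may be trivial, and suppose that $M\le A$. In $\overline G/M$, the image of $Z(Y)$ is an abelian normal subgroup of small index. By Lemma \ref{lem:benson}, it is covered by the conjugates of its intersection with $\overline A\,\overline B/M$, and the number of these conjugates is small. Hence
\[
|\overline G|\lesssim|\overline A\,\overline B|\le(t+1)|\overline B|.
\]
By Lemmas \ref{lem:C}(iv) and \ref{lem:N}, it follows that $k$ is small and $|N|\approx t$.

We now use the Fourier argument familiar from Roth's theorem. Let $\Sigma$ be the set of nonidentity elements in the groups $N_m$, for $m$ on $P$, so that $|\Sigma|\approx t$. For a character $\lambda$ of $N$, let $\lambda(\Sigma)$ be the sum of its values on $\Sigma$. By Lemma \ref{lem:C}(iii),
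\[
\sum_\lambda\lambda(\Sigma)^3\le|N|(t+1)k^2\approx t^2,\qquad\sum_\lambda\lambda(\Sigma)^2=|N||\Sigma|\approx t^2.
\]
The trivial character contributes $\approx t^3$ to the first sum. So some $\lambda\ne1$ has $|\lambda(\Sigma)|\gtrsim t$. By the second sum, the $A$-orbit of $\lambda$ is small.

Hence $M$ fixes $\lambda$, and $M=1$ by irreducibility. Now $Y$ is abelian, so $|\overline G|\approx|Y|\le|N|\approx t\le|A|$. Thus $A$ has small index in $\overline G$, and the $Y$-orbit of $\lambda$ has small length $e$. The $e$th powers in $Y$ form a normal subgroup of $\overline G$ fixing $\lambda$, so they are trivial. As $Y$ has bounded rank, it is small. This contradicts $|\overline G|\ge t+1$.
\end{proof}

\begin{lem}\label{lem:oddker}
The group $W_P\cap G^*$ has odd order.
\end{lem}

\begin{proof}
Suppose that it contains an involution $z$. By Lemma \ref{lem:four}, all its involutions are conjugate in it, so $A=C_A(z)W_P$ and Lemma \ref{lem:whorl} applies.

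We claim that $C_C(z)=1$. This is clear if $\Gamma^z$ is a tree with center $P$. Otherwise $\Gamma^z$ is a subquadrangle of order $(s',t)$, with $\sqrt t\le s'\le t$. For each of its points $Q$, the involution $z$ lies in $W_Q\cap G^*$, which has a single class of involutions. Hence $C_G(z)$ is transitive on these points, and so on the flags of $\Gamma^z$. The normal subgroup $C_C(z)$ has odd order, so it is solvable, and it is semiregular on points. If it were nontrivial, an elementary abelian characteristic subgroup would contradict Lemma \ref{lem:N}. This proves the claim.

In particular, $z$ inverts $N$, and so is central in $\overline G$. It therefore stabilizes every $C$-orbit on points and on lines. By coprime action, it fixes exactly one vertex in each orbit.

If $\Gamma^z$ is a tree, we conclude that $|\overline G:\overline B|=t+1$, contrary to Lemma \ref{lem:C}(iv). Otherwise, comparing the numbers of points and lines in $\calQ$ and in $\Gamma^z$ gives
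\[
|C:C_\ell|=\frac{st+1}{s't+1},\qquad|C_\ell|=\frac{s+1}{s'+1}.
\]
Apply \eqref{eq:girth} to $P^C$ and the lines meeting it. This gives
\[
1+t(|C_\ell|-1)\le|C:C_\ell|<s/s'\le\tfrac32|C_\ell|,
\]
which is impossible, because $|C_\ell|\ge3$ and $t$ is large.
\end{proof}

\begin{thm}\label{thm:abelian}
The group $G$ has no nontrivial abelian normal subgroup.
\end{thm}

\begin{proof}
Otherwise Hypothesis \ref{hyp:N} holds, up to duality. By Lemmas \ref{lem:comp}, \ref{lem:oddker} and \ref{lem:inv}, the group $Y$ has a large component $L$ of type (P), defined over $\F_q$, with the following property. The projection of $A\cap Y$ to $L/Z(L)$ is the normalizer of a large subgroup of the same type over $\F_{q_0}$, where $q\ge q_0^3$. Let $L_1$ be the corresponding component of $A\cap L$. Then
\[
|L_1|^2\lesssim|\overline G:\overline A|=|\calP|/|C|\lesssim s^2\le t^4.
\]

Since $L_1$ is subnormal in $A$, each of its orbits on the lines through $P$ has length prime to $2p$. By Tits's lemma, each stabilizer is a normal subgroup of odd index in a parabolic subgroup of odd index. So an involution of $L_1$ fixes the same proportion of each orbit as of the corresponding flag variety.

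Choose an involution $z\in L_1$ as in the following table. It fixes a proportion $\gtrsim q_0^{-h}$ of every such variety. In the first two rows, the only odd-index varieties are the indicated Grassmannians.
\[
\begin{array}{l|l|l}
\text{Type of }L_1&\text{Eigenspace dimensions of }z&h\\\hline
\PSL(m),\ m=3,5&1,\ m-1\quad\text{(points, hyperplanes)}&1\\
\PSL(6)&2,\ 4\quad\text{($2$-spaces, $4$-spaces)}&4\\
\PSL(m),\ m\ge7\text{ odd}&1,\ m-1&m-1\\
\PSL(m),\ m\ge10\text{ even}&2,\ m-2&2(m-2)\\
E_6&\text{(block involution)}&6
\end{array}
\]
In each row, $6h$ is less than the dimension $m^2-1$ or $78$ of the group. Since $|L_1|\lesssim t^2$, the involution $z$ fixes at least $t^{2/3+\varepsilon}$ lines on $P$, for a fixed $\varepsilon>0$.

We show that $z\in W_P$, contradicting Lemma \ref{lem:oddker}. If $\Gamma^z$ is a subquadrangle, this follows from Lemma \ref{lem:sub}(ii). If it is a tree with center $P$, it follows from Lemma \ref{lem:fix}(ii). Otherwise, since $P$ is not a leaf, $C_G(z)$ fixes a line $m_0$ on $P$, and so $C_N(z)\le N_{m_0}$. Suppose that $z$ moves a line $m$ on $P$, and let $1\ne x\in N_m$. Then $x^z\in N_{m^z}$ and $xx^z\in N_{m_0}$, contrary to Lemma \ref{lem:C}(iii).
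\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor}]
Consider any sequence as in Hypothesis \ref{hyp:seq}. By Theorem \ref{thm:abelian} and Proposition \ref{prop:AS}, $G$ is almost simple, and its socle has unbounded order. By the Classification of Finite Simple Groups, Proposition \ref{prop:rank} and Theorem \ref{thm:odd}, the socle is of Lie type in characteristic $2$. By Proposition \ref{prop:char2}, $G$ is locally $2$-transitive.

Since the sequence was arbitrary, these conclusions hold whenever $n$ exceeds an absolute constant $c$. By \cite[Theorem 1.2]{BLS2}, a finite thick locally $2$-transitive generalized quadrangle is classical or has order $(3,5)$ or $(5,3)$. As $s$ and $t$ are even, $\calQ$ is classical in characteristic $2$.

Finally, a flag-transitive group of odd order forces $s+1$ and $t+1$ to be odd, and it is not almost simple. So the quadrangle has at most $c$ flags.
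\end{proof}

\end{document}
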